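\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{setspace}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ii}{{\bf i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\G}{\Gamma}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SL}{\operatorname{\textsl{SL}}}
\newcommand{\PSL}{\operatorname{\textsl{PSL}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\setstretch{1.3}

\title{\textsc{On Modular Forms of Small Weight}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

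\begin{abstract}
We prove that the space of modular forms of real weight $w<25/64$ for a congruence group has dimension bounded in terms of $w$ alone, whatever the level and whatever the unitary multiplier system. Dually, the Riemann--Roch formula counts cusp forms up to a bounded error in every weight greater than $103/64$. Under Selberg's eigenvalue conjecture our argument covers all $w<1/2$, and no such bound exists for any $w\geq 1/2$. The proof converts the osculating flags of a linear series into test functions for the Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Petersson showed in the 1930s \cite{Pet} that the Riemann--Roch theorem applies to modular forms of any real weight $w$, with any multiplier system $\psi$, on any Fuchsian group $\G$ of finite covolume. What it computes is the difference
\begin{gather}\label{eqn:intro:diff}
	\dim S_{\overline{\psi},2-w}(\G)-\dim M_{\psi,w}(\G),
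\end{gather}
where $M$ denotes a space of modular forms and $S$ a space of cusp forms. Outside the interval $0<w<2$ one of the two terms is known, and so both are. Inside it the problem of determining the terms separately remains open, apart from special cases.

The most famous of these cases is due to Serre and Stark \cite{SS}, who showed that theta series span the forms of weight $1/2$ for a congruence group with the usual multipliers. Their theorem concerns a very small part of the problem. The multiplier systems of a given weight on a group of genus $g$ depend upon at least $2g$ continuous parameters, and for a typical one there is neither a theory of Hecke operators nor any integrality for Fourier coefficients. For general multipliers even the following coarse question has been unanswered. {\em For which $w$ is $\dim M_{\psi,w}(\G)$ bounded as $\G$ ranges over the congruence subgroups of $\SL_2(\ZZ)$ and $\psi$ ranges over the multiplier systems of $\G$?} These are the weights for which (\ref{eqn:intro:diff}) solves the dimension problem up to a bounded error.

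In this article we prove that the dimension is bounded for every $w<25/64$, and give an explicit bound. For example, no congruence group admits more than $16$ linearly independent modular forms of weight $1/4$ with a common multiplier. It is easy to see that the dimension is unbounded for every $w\geq 1/2$. We do not settle the remaining range $25/64\leq w<1/2$ unconditionally, but we show that boundedness there follows from Selberg's eigenvalue conjecture \cite{Sel}. Granting that conjecture, the answer to the question is exactly $w<1/2$.

These statements come from a result that holds for all Fuchsian groups. Write $\lambda(\G)$ for the spectral gap of the Laplacian on $\G\backslash\HH$. We show that if $\lambda(\G)\geq s(1-s)$ and $0<w<s\leq 1/2$ then
\begin{gather}\label{eqn:intro:B}
	\dim M_{\psi,w}(\G)\leq B(w,s),\qquad
	B(w,s)=\bigl(3(s-w)(1-s-w)\bigr)^{-1/(1-2w)}.
\end{gather}
For congruence groups the theorem of Kim--Sarnak \cite{Kim} allows $s=25/64$, and Selberg's conjecture is the assertion that $s=1/2$ is allowed.

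It has long been understood that a spectral gap obstructs holomorphic maps of low degree. The inequality of Yang--Yau \cite{YY} treats maps to the projective line, and Abramovich \cite{Abr} used an inequality of this kind to bound the gonality of modular curves. Bourguignon--Li--Yau \cite{BLY} treated maps to any projective space. In our setting their inequality says that $N$ independent forms of weight $w$ force $\lambda(\G)\leq wN/(N-1)$. This bounds $N$ only for $w<\lambda(\G)$, and so cannot reach $w=1/4$ even under Selberg's conjecture. Ros \cite{Ros} improved the test functions by bringing in the tangent lines of the curve, and Karpukhin--Vinokurov \cite{KV} extended his method to projective spaces of every dimension. These are the closest antecedents of our work. Applied to the present question their test functions would reach about $w=0.28$ under Selberg's conjecture. Relations between $\lambda(\G)$ and numbers of holomorphic forms of integral weight have also been found by means of the conformal bootstrap \cite{KMP,Bon,GPSX}.

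Our argument has three steps. We divide by a fixed form, so as to replace modular forms with functions on a compact Riemann surface. This reduction is classical; see \cite{CD} for its use with the eta multiplier in weight $3/2$. We then build a test function from all the osculating spaces of the resulting projective curve, with a free coefficient for each. Finally we choose the coefficients to be an eigenvector of a certain difference operator, whose eigenvalue is $w(1-w)$. The eigenvector is square summable precisely when $w<1/2$, and this is the origin of the threshold. The same operator and eigenvalue are familiar in representation theory, where they account for the complementary series inside the tensor product of a representation of small lowest weight with its conjugate (cf. \cite{GK}), but we will not need that interpretation.

We fix our conventions and state the results that we quote in \S\ref{sec:pre}. The proof occupies \S\ref{sec:fms}, which ends with the main theorem and two corollaries. Further consequences and open questions are discussed in \S\ref{sec:persp}.

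\section{Preliminaries}\label{sec:pre}

Throughout, $\G$ is a discrete subgroup of $\SL_2(\RR)$ such that $\G\backslash\HH$ has finite area $A$ for the hyperbolic measure $\mu$. Adjoining the cusps, if there are any, we obtain a compact Riemann surface $X=X_\G$, and we write $g$ for its genus. The Gauss--Bonnet formula implies
\begin{gather}\label{eqn:pre:GB}
	g-1\leq \frac{A}{4\pi}.
\end{gather}
By a {\em congruence group} we mean a subgroup of $\SL_2(\ZZ)$ that contains the principal congruence subgroup $\G(m)$ for some $m$. For a divisor $D$ on $X$ we write $\K_X(D)$ for the space of meromorphic functions $h$ with $(h)+D\geq 0$, and $\Omega_X(D)$ for the space of meromorphic differentials $\omega$ with $(\omega)\geq D$.

A {\em multiplier system} of weight $w\in\RR$ is a function $\psi$ from $\G$ to the unit circle for which the rule
\begin{gather}\label{eqn:pre:actn}
	(f|_{\psi,w}\gamma)(\tau)=\psi(\gamma)(c\tau+d)^{-w}f\left(\frac{a\tau+b}{c\tau+d}\right),\qquad
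	\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\end{gather}
defines an action of $\G$ on functions on $\HH$, with $-\Id$ acting trivially if it belongs to $\G$. We do not require $\psi$ to have finite order. Observe that $\overline\psi$ is then a multiplier system of weight $2-w$.

A {\em meromorphic form} is a meromorphic function on $\HH$ that is invariant under (\ref{eqn:pre:actn}), and whose expansion at each cusp is a real power of the local parameter times a meromorphic function of that parameter. Non-zero meromorphic forms exist for every $\psi$ (cf. \cite{Pet}). Such a form $f$ has an order $\ord_xf\in\RR$ at each $x\in X$. At a cusp it is the leading exponent of the expansion. At the image of a point of $\HH$ with ramification index $e$ it is the usual order divided by $e$. The space $M_{\psi,w}(\G)$ of {\em modular forms} is defined by the condition that all orders be non-negative, and the space $S_{\psi,w}(\G)$ of {\em cusp forms} by the further condition that the orders at cusps be positive. The valence formula (cf. \cite{Pet}) states that
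\begin{gather}\label{eqn:pre:val}
	\sum_{x\in X}\ord_xf=\frac{wA}{4\pi}.
\end{gather}
The ratio of two meromorphic forms with the same weight and multiplier is a meromorphic function on $X$. So the fractional part $\kappa_x(\psi)$ of $\ord_xf$ does not depend on $f$. It vanishes unless $x$ is a cusp or an elliptic point, where it can be read off from $\psi$.

We write $\lambda(\G)$ for the bottom of the spectrum of the hyperbolic Laplacian on the orthogonal complement of the constants in $L^2(\G\backslash\HH)$. The Dirichlet integral is conformally invariant, so a smooth real function $\phi$ on $X$ restricts to a bounded function of finite energy on $\G\backslash\HH$. Thus we have
\begin{gather}\label{eqn:pre:poin}
	\lambda(\G)\int_X\phi^2\,\dd\mu\leq 4\int_X|\partial\phi|^2\,\dd^2z
	\qquad\text{whenever}\quad\int_X\phi\,\dd\mu=0.
\end{gather}
Here $z$ is a local coordinate, $\partial=\partial/\partial z$, and $\dd^2z$ is Lebesgue measure. The only deep result we use is the theorem of Kim--Sarnak \cite[Appendix 2]{Kim}, according to which
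\begin{gather}\label{eqn:pre:KS}
	\lambda(\G)\geq\frac{975}{4096}=\frac{25}{64}\left(1-\frac{25}{64}\right)
\end{gather}
for every congruence group. Selberg's conjecture \cite{Sel} is that $\lambda(\G)\geq 1/4$ for these groups.

\section{Modular forms}\label{sec:fms}

We begin by passing from forms to functions.

\begin{lem}\label{lem:div}
For each multiplier system $\psi$ of weight $w$ there is a divisor $D$ on $X$ with
\begin{gather}\label{eqn:fms:degD}
	\deg D=\frac{wA}{4\pi}-\sum_{x\in X}\kappa_x(\psi)
\end{gather}
such that $M_{\psi,w}(\G)\cong\K_X(D)$ and $S_{\overline\psi,2-w}(\G)\cong\Omega_X(D)$.
\end{lem}

\begin{proof}
Take a non-zero meromorphic form $f$ of weight $w$ and multiplier $\psi$, and set $D=\sum_x\lfloor\ord_xf\rfloor x$. Then (\ref{eqn:fms:degD}) follows from (\ref{eqn:pre:val}). A meromorphic function $h$ on $X$ has integer orders, so $hf$ is a modular form if and only if $h\in\K_X(D)$. This gives the first isomorphism.

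For the second, note that $h\mapsto \omega=fh\,\dd\tau$ identifies the meromorphic forms of weight $2-w$ and multiplier $\overline\psi$ with the meromorphic differentials on $X$. At a point with ramification index $e$ we have $\ord_x\omega=\ord_xf+\ord_xh-1+1/e$ and $\ord_xf\in\frac1e\ZZ$, so $\ord_xh\geq0$ if and only if $\ord_x\omega\geq\lfloor\ord_xf\rfloor$. At a cusp we have $\ord_x\omega=\ord_xf+\ord_xh-1$, so the same inequality is equivalent to $\ord_xh>0$.
\end{proof}

Until the end of Lemma \ref{lem:bound} we fix a real number $w>0$, an integer $N\geq 2$, and any divisor $D$ on $X$ such that
\begin{gather}\label{eqn:fms:hyp}
	\deg D\leq\frac{wA}{4\pi},\qquad \dim\K_X(D)\geq N.
\end{gather}
Let $F$ be a vector of $N$ linearly independent elements of $\K_X(D)$. We regard these as holomorphic sections of $\mathcal{O}(D)$, so that $F$ is locally a holomorphic function with values in $\CC^N$. For $1\leq j\leq N$ define
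\begin{gather}
	F_j=F\wedge F'\wedge\cdots\wedge F^{(j-1)}.
\end{gather}
In any basis of $\CC^N$ the coordinates of $F_j$ are Wronskians of $j$ linearly independent sections. They are therefore non-zero holomorphic sections of $\mathcal{O}(jD)\otimes K_X^{j(j-1)/2}$, where $K_X$ is the canonical bundle. After cancelling their common zeros we obtain a holomorphic map from $X$ to the Grassmannian of $j$-planes in $\CC^N$. Its value at $x$ is the {\em osculating space} $V_j(x)$. By (\ref{eqn:pre:GB}) and (\ref{eqn:fms:hyp}) its degree $d_j$ in the Pl\"ucker embedding satisfies
\begin{gather}\label{eqn:fms:dj}
	d_j\leq j\deg D+j(j-1)(g-1)\leq\frac{A}{4\pi}\,j(j+w-1).
\end{gather}
Let $P_j(x)$ be the orthogonal projection of $\CC^N$ onto $V_j(x)$. This is a smooth function on all of $X$. For a matrix $T$ we write $\|T\|^2=\tr (TT^*)$. The next lemma says that the $P_j$ are mutually orthogonal for the Dirichlet integral.

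\begin{lem}\label{lem:energy}
For any real numbers $a_1,\ldots,a_{N-1}$ we have
\begin{gather}
	\int_X\Bigl\|\sum_{j=1}^{N-1}a_j\,\partial P_j\Bigr\|^2\dd^2z=\pi\sum_{j=1}^{N-1}a_j^2d_j.
\end{gather}
\end{lem}

\begin{proof}
We may work away from the finitely many zeros of $F_N$. Put $P_0=0$, and for $0\leq i<N$ write $(\Id-P_i)F^{(i)}=r_ie_i$, with $r_i>0$ and $e_i$ a unit vector. Then $e_0,\ldots,e_{j-1}$ is an orthonormal basis of $V_j$.

Let $v$ be a local holomorphic section of $V_j$. Differentiating $P_jv=v$ we find that
\begin{gather}\label{eqn:fms:dP}
	(\bar\partial P_j)v=0,\qquad(\partial P_j)v=(\Id-P_j)v'.
\end{gather}
The first identity says $(\bar\partial P_j)P_j=0$, and its adjoint is $P_j\,\partial P_j=0$. From $P_j^2=P_j$ we now obtain $\partial P_j=(\partial P_j)P_j$, so $\partial P_j$ annihilates $V_j^\perp$. By the second identity in (\ref{eqn:fms:dP}) it also annihilates $V_{j-1}$, and it sends $F^{(j-1)}$ to $r_je_j$. Hence
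\begin{gather}
	\partial P_j=\frac{r_j}{r_{j-1}}\,e_je_{j-1}^*.
\end{gather}
The matrices $e_je_{j-1}^*$ are orthonormal, so the integrand in the statement is $\sum_ja_j^2(r_j/r_{j-1})^2$.

Next observe that $F_j$ has length $r_0\cdots r_{j-1}$, while the component of $F_j'=F\wedge\cdots\wedge F^{(j-2)}\wedge F^{(j)}$ orthogonal to $F_j$ has length $r_0\cdots r_{j-2}r_j$. It follows that
\begin{gather}
	\left(\frac{r_j}{r_{j-1}}\right)^2
	=\frac{|F_j|^2|F_j'|^2-|\langle F_j',F_j\rangle|^2}{|F_j|^4}
	=\partial\bar\partial\log|F_j|^2.
\end{gather}
This is the density of the pullback of the Fubini--Study form, normalised so that a line has area $\pi$. Its integral over $X$ is $\pi d_j$.
\end{proof}

In order to apply (\ref{eqn:pre:poin}) we need a function with mean zero. We are free to replace $F$ with $GF$ for any $G\in\SL_N(\CC)$, and this changes the $P_j$ but not the $d_j$. The use of this freedom goes back to \cite{BLY} for projective space, and was extended to flag manifolds by Biliotti--Ghigi \cite{BG}. We give a direct proof in our case, using the minimisation argument of Kempf--Ness \cite{KN}.

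\begin{lem}\label{lem:bal}
Given $a_1,\ldots,a_{N-1}\geq 0$ we may choose $F$ so that $\sum_ja_j\int_XP_j\,\dd\mu$ is a scalar matrix.
\end{lem}

\begin{proof}
We may assume that some $a_j$ is positive. For $G\in\SL_N(\CC)$ define
\begin{gather}
	\Psi(G)=\sum_{j=1}^{N-1}a_j\int_X\log\frac{|GF_j|^2}{|F_j|^2}\,\dd\mu,
\end{gather}
where $G$ acts on $\bigwedge^j\CC^N$ in the natural way. Each integrand depends only on $G$ and $V_j(x)$, and is smooth on $\SL_N(\CC)\times X$. So $\Psi$ is smooth. It vanishes at the identity and is invariant under left multiplication by unitary matrices. We claim that it attains a minimum.

Let $H$ be a Hermitian matrix with $\tr H=0$ and $\|H\|=1$, and work in an orthonormal basis of eigenvectors with eigenvalues $\beta_1\geq\cdots\geq\beta_N$. Then
\begin{gather}
	|e^{tH}F_j|^2=\sum_{|I|=j}e^{2t\sum_{i\in I}\beta_i}|F_{j,I}|^2,
\end{gather}
where the $F_{j,I}$ are the coordinates of $F_j$. This shows that $t\mapsto\Psi(e^{tH})$ is convex. The coordinate with $I=\{1,\ldots,j\}$ has only finitely many zeros, and the $j$-th integrand of $\Psi(e^{tH})$ is at most $2jt$ in absolute value for $t>0$. So dominated convergence gives
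\begin{gather}
	\lim_{t\to\infty}\frac{\Psi(e^{tH})}{t}=2A\sum_{j=1}^{N-1}a_j(\beta_1+\cdots+\beta_j)>0.
\end{gather}
In particular $\Psi(e^{tH})>0$ for some $t>0$. By continuity this persists for nearby $H$, and by convexity it persists for all larger $t$. The set of $H$ under consideration is compact, so there is a single $t_0$ such that $\Psi(e^{tH})>0$ for all $H$ and all $t\geq t_0$. The claim now follows from the polar decomposition.

Replace $F$ with $GF$, where $G$ is a minimum point. The new function $\Psi$ is minimal at the identity, so for every traceless Hermitian $H$ we have
\begin{gather}
	0=\frac{\dd}{\dd t}\Psi(e^{tH})\Big|_{t=0}=2\sum_{j=1}^{N-1}a_j\int_X\tr(HP_j)\,\dd\mu.
\end{gather}
A Hermitian matrix that is orthogonal to all such $H$ is scalar.
\end{proof}

Together these lemmas yield an inequality from which the area has disappeared.

\begin{lem}\label{lem:ineq}
For any real numbers $c_0\geq c_1\geq\cdots\geq c_{N-1}$ with sum zero we have
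\begin{gather}\label{eqn:fms:ineq}
	\lambda(\G)\sum_{j=0}^{N-1}c_j^2\leq\sum_{j=1}^{N-1}j(j+w-1)(c_{j-1}-c_j)^2.
\end{gather}
\end{lem}

\begin{proof}
Set $a_j=c_{j-1}-c_j$, choose $F$ as in Lemma \ref{lem:bal}, and define
\begin{gather}
	\Phi=c_{N-1}\Id+\sum_{j=1}^{N-1}a_jP_j.
\end{gather}
At each point of $X$ this is a Hermitian matrix with eigenvalues $c_0,\ldots,c_{N-1}$. Its integral against $\mu$ is scalar and traceless, and hence zero. We apply (\ref{eqn:pre:poin}) to the coordinates of $\Phi$ in an orthonormal basis of the real vector space of Hermitian matrices, and add the results. By Lemma \ref{lem:energy} this gives
\begin{gather}
	\lambda(\G)A\sum_{j=0}^{N-1}c_j^2\leq4\int_X\|\partial\Phi\|^2\dd^2z=4\pi\sum_{j=1}^{N-1}a_j^2d_j.
\end{gather}
Now insert (\ref{eqn:fms:dj}) and divide by $A$.
\end{proof}

The case $c_1=\cdots=c_{N-1}$ of (\ref{eqn:fms:ineq}) is the inequality of \cite{BLY}, and the test functions of \cite{Ros,KV} correspond to $c_2=\cdots=c_{N-1}$. We use instead the Taylor coefficients of $(1-t)^{-w}$, which are determined by
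\begin{gather}\label{eqn:fms:u}
	u_0=1,\qquad (j+1)u_{j+1}=(j+w)u_j.
\end{gather}

\begin{lem}\label{lem:bound}
If $\lambda(\G)\geq s(1-s)$ and $w<s\leq1/2$ then $N\leq B(w,s)$, where $B$ is as in (\ref{eqn:intro:B}).
\end{lem}

\begin{proof}
The $u_j$ are positive and decreasing. Put $U_N=\sum_{j=0}^{N-1}u_j^2$ and $v_j=ju_j$. From (\ref{eqn:fms:u}) we obtain the two identities
\begin{gather}\label{eqn:fms:ids}
	v_{j+1}-v_j=wu_j,\qquad j(j+w-1)(u_{j-1}-u_j)=(1-w)v_j.
\end{gather}
The first shows that $u_0,\ldots,u_{N-1}$ have mean $u_N/w$. So we may take $c_j=u_j-u_N/w$ in Lemma \ref{lem:ineq}, and then
\begin{gather}
	\sum_{j=0}^{N-1}c_j^2=U_N-\frac{Nu_N^2}{w^2}.
\end{gather}
Using (\ref{eqn:fms:ids}) and summing by parts, we find that the right hand side of (\ref{eqn:fms:ineq}) is
\begin{align}
	(1-w)\sum_{j=1}^{N-1}v_j(u_{j-1}-u_j)
	&=(1-w)\left(\sum_{j=0}^{N-1}u_j(v_{j+1}-v_j)-v_Nu_{N-1}\right)\nonumber\\
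	&\leq w(1-w)U_N-(1-w)Nu_N^2.
\end{align}
Since $s(1-s)-w(1-w)=(s-w)(1-s-w)$, the inequality (\ref{eqn:fms:ineq}) now implies
\begin{gather}\label{eqn:fms:fine}
	(s-w)(1-s-w)U_N\leq\left(\frac{s(1-s)}{w^2}-1+w\right)Nu_N^2.
\end{gather}
We have $U_N\geq1$ and $s(1-s)\leq1/4$. By (\ref{eqn:fun:u}) and (\ref{eqn:fun:min}) we also have $u_N^2\leq\frac43w^2N^{2w-2}$. Therefore
\begin{gather}
	(s-w)(1-s-w)\leq\frac13N^{2w-1},
\end{gather}
and this is the required bound, because $2w-1<0$.
\end{proof}

It remains to see what happens from weight $1/2$ onwards.

\begin{lem}\label{lem:unb}
For every $w\geq1/2$ and every $N$ there are a congruence group $\G$ and a multiplier system $\psi$ such that $\dim M_{\psi,w}(\G)\geq N$.
\end{lem}

\begin{proof}
Let $\G$ be a congruence group that fixes the functions $\eta(m\tau)/\eta(\tau)$ for $1\leq m\leq N$, and let $\psi$ be the multiplier of $\eta^{2w}$ (cf. \S\ref{sec:fun}). The $N$ functions $\eta(m\tau)\eta(\tau)^{2w-1}$ are then invariant under (\ref{eqn:pre:actn}). They vanish at the cusps since $2w-1\geq0$, and they are linearly independent since their orders at infinity are distinct.
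\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\G$ be a discrete subgroup of $\SL_2(\RR)$ of finite covolume with $\lambda(\G)\geq s(1-s)$, and let $0<w<s\leq1/2$. Then $\dim M_{\psi,w}(\G)\leq B(w,s)$ for every multiplier system $\psi$ of weight $w$. In particular, if $0<w<25/64$ then
\begin{gather}\label{eqn:fms:main}
	\dim M_{\psi,w}(\G)\leq
	\left(3\left(\tfrac{25}{64}-w\right)\left(\tfrac{39}{64}-w\right)\right)^{-1/(1-2w)}
\end{gather}
for every congruence group $\G$ and every $\psi$. If Selberg's conjecture holds then $\dim M_{\psi,w}(\G)$ is bounded over all congruence groups and multiplier systems if and only if $w<1/2$.
\end{thm}

\begin{proof}
Let $N=\dim M_{\psi,w}(\G)$. Since $B(w,s)>1$ we may suppose that $N\geq2$. The divisor of Lemma \ref{lem:div} then satisfies (\ref{eqn:fms:hyp}), and Lemma \ref{lem:bound} gives the first statement. The second follows from (\ref{eqn:pre:KS}). For the third we take $s=1/2$ and apply Lemma \ref{lem:unb}, noting that the dimension is at most one for $w\leq0$ by (\ref{eqn:fms:degD}).
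\end{proof}

For a particular weight it is better to use (\ref{eqn:fms:fine}) directly. Taking $w=1/4$ and $s=25/64$ there, and applying (\ref{eqn:fun:u}), we obtain
\begin{gather}
	\sqrt N\,U_N\leq\frac{12528}{207\,\Gam(1/4)^2}<4.61.
\end{gather}
Now $U_7>1.12$ and $1.12\sqrt{17}>4.61$. So $\dim M_{\psi,1/4}(\G)\leq16$ for all congruence groups, as stated in \S\ref{sec:intro}.

Lemma \ref{lem:div} and the Riemann--Roch theorem evaluate the difference (\ref{eqn:intro:diff}) as $g-1-\deg D$. Thus Theorem \ref{thm:main} has the following dual form, for cusp forms of weight between $103/64$ and $2$.

\begin{cor}\label{cor:RR}
Let $\G$ be a congruence group and let $\psi$ be a multiplier system of weight $w$, where $0<w<25/64$. Then
\begin{gather}\label{eqn:fms:RR}
	\dim S_{\overline\psi,2-w}(\G)=g-1-\frac{wA}{4\pi}+\sum_{x\in X}\kappa_x(\psi)+\delta,
\end{gather}
where $\delta=\dim M_{\psi,w}(\G)$ lies between $0$ and $B(w,25/64)$.
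\end{cor}

When we raise the level and keep the multiplier we can say more, for then no new forms appear at large primes.

\begin{cor}\label{cor:new}
Let $\G$, $\psi$ and $w$ be as in Corollary \ref{cor:RR}, and suppose that $\G$ contains $\G(m)$. If $n$ is prime to $m$, and every prime factor of $n$ exceeds $2B(w,25/64)+1$, then
\begin{gather}
	M_{\psi,w}(\G\cap\G(n))=M_{\psi,w}(\G).
\end{gather}
\end{cor}

\begin{proof}
The action (\ref{eqn:pre:actn}) makes the left hand side a representation of $\G/(\G\cap\G(n))\cong\SL_2(\ZZ/n)$, and we must show that it is trivial. Suppose that a direct factor $\SL_2(\ZZ/p^r)$ acts non-trivially. This factor is generated by the conjugates of $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so $T$ has an eigenvalue $\zeta\neq1$ whose order is a power of $p$. Since $T$ is conjugate to $T^{a^2}$ whenever $a$ is prime to $p$, each $\zeta^{a^2}$ is an eigenvalue too. So the dimension is at least $(p-1)/2$, which contradicts (\ref{eqn:fms:main}).
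\end{proof}

For such $n$ the term $\delta$ in (\ref{eqn:fms:RR}) is the same for all groups between $\G\cap\G(n)$ and $\G$. So once $\delta$ is known for $\G$ we have an exact dimension formula for all of them.

\section{Perspectives}\label{sec:persp}

The congruence condition entered our argument only through (\ref{eqn:pre:KS}), so the bound applies wherever a spectral gap is known. By the Jacquet--Langlands correspondence and the theorem of Blomer--Brumley \cite{BB}, the inequality (\ref{eqn:pre:KS}) holds for the congruence Fuchsian groups of norm one units in quaternion algebras over totally real fields. So (\ref{eqn:fms:main}) holds for these as well, with no dependence on the field or the algebra.

Some hypothesis on $\G$ is necessary in every positive weight. Let $\ell$ be Legendre's modular function for $\G(2)$. It has no zeros or poles in $\HH$, so $\ell^{1/n}$ is invariant under a subgroup of finite index. The functions $\eta^{2w}\ell^{j/n}$ with $0\leq j\leq6nw^{-1}\cdot w^2/36=nw/6$ are linearly independent modular forms of weight $w$ for that subgroup, and their number grows with $n$.

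Lemma \ref{lem:bound} concerns arbitrary divisors, and so it is also a statement about the Brill--Noether theory of modular curves. Write $i(\G)=3A/\pi$ for the index of the image of a congruence group $\G$ in $\PSL_2(\ZZ)$, and let $\rho_N$ be the infimum of $\deg D/i(\G)$ over all congruence groups and all divisors with $\dim\K_X(D)\geq N$. The theorem of \cite{Abr} is a lower bound for $\rho_2$. Lemmas \ref{lem:div}, \ref{lem:bound} and \ref{lem:unb} show that
\begin{gather}
	\frac{25}{768}\leq\lim_{N\to\infty}\rho_N\leq\frac{1}{24},
\end{gather}
and that the limit is exactly $1/24$ if Selberg's conjecture is true.

Two questions remain. The first is whether the range $25/64\leq w<1/2$ can be treated without Selberg's conjecture. The desired conclusion is a statement about linear series on algebraic curves, so an algebraic proof is conceivable. The second concerns the rate at which the largest dimension grows as $w$ approaches $1/2$. For odd $n\geq5$ Ibukiyama \cite{Ibu} has constructed $(n-1)/2$ linearly independent forms of weight $(n-3)/2n$ for $\G(n)$, so the rate is at least of order $(1-2w)^{-1}$. Our conditional upper bound $B(w,1/2)$ grows faster than any power of this quantity, and we do not know which of the two is closer to the truth.

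\appendix

\section{Special Functions}\label{sec:fun}

Non-integer powers of $c\tau+d$ are taken with argument in $(-\pi,\pi]$. With $q=e^{2\pi\ii\tau}$, the Dedekind eta function $\eta(\tau)=q^{1/24}\prod_{n>0}(1-q^n)$ has the holomorphic logarithm
\begin{gather}
	\log\eta(\tau)=\frac{\pi\ii\tau}{12}+\sum_{n>0}\log(1-q^n),
\end{gather}
and we set $\eta^{2w}=\exp(2w\log\eta)$. For each $w>0$ this is a cusp form of weight $w$ for $\SL_2(\ZZ)$, with a multiplier system that depends on $w$. For each positive integer $m$ the function $\eta(m\tau)$ is a cusp form of weight $1/2$, and the quotient $\eta(m\tau)/\eta(\tau)$ is invariant under a congruence group.

We write $\Gam$ for Euler's gamma function. It is logarithmically convex on the positive reals, so $\Gam(N+w)\leq\Gam(N)^{1-w}\Gam(N+1)^w=N^w\Gam(N)$ for $0<w<1$. Hence the sequence (\ref{eqn:fms:u}) satisfies
\begin{gather}\label{eqn:fun:u}
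	u_N=\frac{\Gam(N+w)}{\Gam(w)\,N!}\leq\frac{N^{w-1}}{\Gam(w)}=\frac{wN^{w-1}}{\Gam(1+w)}
\end{gather}
for $N\geq1$. The minimum of $\Gam$ on the positive reals is $0.8856\ldots$, so that
\begin{gather}\label{eqn:fun:min}
	\Gam(1+w)^2>\frac34.
\end{gather}
In \S\ref{sec:fms} we also use the value $\Gam(1/4)^2=13.145\ldots$.

\end{document}
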